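\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dG}{\mathbf d^{\mathrm{GHPU}}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sS}{\mathrm S}
\newcommand{\frk}{\mathfrak}
\newcommand{\mcl}{\mathcal}
\newcommand{\wh}{\widehat}

\title{A polynomial rate of convergence for the uniform infinite half-plane quadrangulation in the Gromov--Hausdorff--Prokhorov--uniform metric}
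\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a coupling of the uniform infinite half-plane quadrangulation, with general or with simple boundary, and the Brownian half-plane in which all distances in the ball of radius $R$ agree up to an additive error $R^{0.878}$, with probability $1-O(R^{-1/5})$. As a consequence, the scaling limit theorems of Gwynne and Miller hold with a polynomial rate: in the usual scaling, the optimal expected local Gromov--Hausdorff--Prokhorov--uniform distance to the limit lies between constant multiples of $n^{-1/4}$ and $n^{-1/33}$. The main step is to show that any two vertices in the ball are joined by a geodesic made of at most $R^{0.877+o(1)}$ of the paths which can be read off from the Schaeffer encoding.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

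Large uniform quadrangulations, equipped with their graph distance, converge to Brownian surfaces. This was proven for the sphere by Le Gall~\cite{LG13} and Miermont~\cite{Mie13}, and for the disk by Bettinelli and Miermont~\cite{BM17}. Gwynne and Miller~\cite[Section~1.6]{GM17} showed that the uniform infinite half-plane quadrangulation (UIHPQ) and its version with simple boundary (UIHPQ$_\sS$) converge to the Brownian half-plane in the local Gromov--Hausdorff--Prokhorov--uniform (GHPU) topology. For general boundary, Gromov--Hausdorff convergence was obtained independently by Baur, Miermont and Ray~\cite{BMR19}. Later work has covered finite maps with simple boundary~\cite{GM19,AHS20,BCFS} and many other ensembles; see, e.g.,~\cite{Mar22,Stu26}.

All of these results are qualitative. To our knowledge, no rate is known for the convergence of a random planar map to a Brownian surface as a metric space. The aim of this article is to prove a polynomial rate in both theorems of~\cite{GM17}.

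The processes which encode the map are easy to control. Strong approximation~\cite{KMT76} couples them with their continuum counterparts up to a subpolynomial error. This controls the lengths of the \emph{successor paths} of the Schaeffer construction, which are geodesics toward infinity. A general geodesic is a concatenation of such paths, and an error is incurred at each junction. The problem is therefore to show that the number of junctions is polynomially smaller than the length, simultaneously for all pairs of endpoints.

The idea of counting the places where a geodesic between two points meets a geodesic toward a third point is due to Miermont~\cite{Mie13}. He showed that, for three typical points of the scaling limit, these places form a set of dimension less than $1$, and remarks that his method gives a bound of about $0.99975$. We need an estimate in the discrete map which holds for all pairs. We obtain it by cutting the map into geodesic triangles. The absence of a shortcut across a cut forces two independent, explicit Markov chains to satisfy a linear constraint for a long time, and we bound the probability of this with a supermartingale.

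Several of our tools come from earlier work. Cutting maps along geodesics, and geodesic triangles in particular, go back to Bouttier and Guitter~\cite{BG08,BG12}. Encodings with several sources are due to Miermont~\cite{Mie09}. Shortcuts through the spine of a labeled tree were used by Mourichoux~\cite{Mou25} to rule out geodesic hubs in the Brownian sphere. Strong approximation was used by Gwynne, Holden and Sun~\cite{GHS20} to compare distances in other random maps up to polylogarithmic \emph{factors}.

\subsection{Preliminary definitions}

We write $a\preceq b$ if $a\le Cb$ for a constant $C$ which does not depend on the parameters of interest. Events indexed by a parameter $N$ hold \emph{with very high probability} (w.v.h.p.) if they fail with probability $O(N^{-K})$ for every $K$. We omit integer parts when they play no role.

A \emph{quadrangulation with boundary} is a planar map in which every face but one, the exterior face, has degree $4$. We write $|Q|$ for the number of interior faces, $\dist$ for graph distance, $B_r(\cdot)$ for closed balls, and $|\gamma|$ for the length of a path. Graphs are made into length spaces by viewing each edge as a unit interval. The UIHPQ (resp.\ UIHPQ$_\sS$) is the local limit of boundary-rooted uniform quadrangulations with general (resp.\ simple) boundary as the area and then the perimeter tend to infinity~\cite{CM15}. Its boundary path $\lambda$ runs along the exterior face at unit speed, and $\lambda(0)$ is the root vertex.

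We recall the metrics of~\cite[Section~1.3]{GM17}. Consider two compact metric spaces, each carrying a finite measure and a curve. Their distance $\dG$ is the infimum, over isometric embeddings into a common space, of the sum of the Hausdorff distance between the spaces, the Prokhorov distance between the measures, and the uniform distance between the curves. For a boundedly compact length space $\frk X=(X,d,\mu,\eta)$, the truncation $\frk B_r\frk X$ is obtained by restricting $d$ and $\mu$ to $B_r(\eta(0))$ and stopping $\eta$, in each time direction, when $|t|=r$ or when it first reaches distance $r$ from $\eta(0)$. The local GHPU distance is
\[
\dG_\infty(\frk X,\frk X')=\int_0^\infty e^{-r}\big(1\wedge\dG(\frk B_r\frk X,\frk B_r\frk X')\big)\,dr .
\]

\subsection{The Brownian half-plane}\label{sec-bhp}

We use the construction of~\cite[Section~1.5]{GM17}. Let $(X(t))_{t\ge0}$ be a Brownian motion and $(X(-t))_{t\geq0}$ an independent three-dimensional Bessel process. Put
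\[
T(r)=\inf\{t:X(t)=-r\},\qquad \wh k(t)=-\inf_{s\le t}X(s),\qquad \wh H=X+\wh k .
\]
Given $X$, let $Z^0$ be the centered Gaussian process with covariance $\inf_{[s,t]}\wh H$ for $s\le t$. Let $\frk b$ be $\sqrt3$ times an independent two-sided Brownian motion, and set $Z=Z^0+\frk b\circ\wh k$. For a function $f$ and $s\le t$ write $d_f(s,t)=f(s)+f(t)-2\inf_{[s,t]}f$.

Let $d_\infty$ be the largest pseudometric on $\R$ which is at most $d_Z$ and vanishes on $\{d_X=0\}$. Equivalently, $d_\infty(s,t)$ is the infimum of the total $d_Z$-length of a finite chain from $s$ to $t$ in which steps with $d_X=0$ are free. Let $\pi$ be the quotient map, $\mu=\pi_*\Leb$ and $\eta=\pi\circ T$. The \emph{Brownian half-plane} is $\frk H=(\pi(\R),d_\infty,\mu,\eta)$.

It is a boundedly compact length space homeomorphic to the closed half-plane. Its law is invariant under shifts of $\eta$, and under scaling distances, boundary lengths and areas by $c$, $c^2$ and $c^4$. The construction of Caraceni and Curien~\cite{CC18} gives the same object~\cite{LGR21,LG22}, and from it we take the following two facts.
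\begin{itemize}
\item[(H1)] Each of $t\mapsto d_\infty(\eta(0),\eta(\pm t))$ is $\sqrt3$ times a five-dimensional Bessel process.
\item[(H2)] $\E[\mu(B_1(\eta(0)))]<\infty$.
\end{itemize}

\subsection{Theorem statements}

Let $Q$ be either the UIHPQ, in which case we set $\kappa=2$, or the UIHPQ$_\sS$, in which case we set $\kappa=2/3$. Let $\sd=\sqrt{2/3}\,d_\infty$, viewed as a pseudometric on $\R$. Our first result is a single coupling which works at all scales.

\begin{thm}\label{thm-strong}
There are a coupling of $Q$ with $\frk H$, a random map $\phi$ from $\R$ to the vertex set of $Q$, and a constant $C$ such that for each $R\ge1$ the following hold with probability at least $1-CR^{-1/5}$. Let $I_R$ be the set of $t\in\R$ such that $\sd(0,t)\le R$ or $\dist(\lambda(0),\phi(t))\le R$.
\begin{enumerate}
\item $|\dist(\phi(s),\phi(t))-\sd(s,t)|\le R^{0.878}$ for all $s,t\in I_R$.
\item $\dist\big(\lambda(\lfloor\kappa r\rfloor),\phi(T(r))\big)\le R^{0.878}$ for all $|r|\le R^2$.
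\item $\Leb(\phi^{-1}(v))-\frac12\deg v\ge0$ for every vertex $v$, and the sum of these differences over $B_R(\lambda(0))$ is at most $R^{3.878}$.
\end{enumerate}
\end{thm}

By the Borel--Cantelli lemma, a.s.\ these assertions hold for every large $R$ which is a power of $2$. The proof does not use any scaling limit theorem for maps.

As in~\cite{GM17}, let $\frk Q^n$ be $Q$ equipped with $(9/8)^{1/4}n^{-1/4}$ times the graph distance, the measure giving mass $(4n)^{-1}\deg v$ to each vertex $v$, and the curve $t\mapsto\lambda(\kappa\sqrt{2n}\,t)$. The main theorems of~\cite{GM17} say that $\frk Q^n\to\frk H$ in law for $\dG_\infty$.

\begin{thm}\label{thm-rate}
There are constants $c,C>0$ such that, for both the UIHPQ and the UIHPQ$_\sS$ and for all $n\ge1$,
\[
c\,n^{-1/4}\le\inf\E\big[\dG_\infty(\frk Q^n,\frk H)\big]\le C\,n^{-1/33},
\]
where the infimum is over all couplings of $\frk Q^n$ and $\frk H$.
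\end{thm}

\begin{remark}
We expect the true order to be $n^{-1/4+o(1)}$, but we have not been able to prove this. We lose in three places. We use only some of the possible shortcuts, which gives the exponent $0.246$ in Lemma~\ref{lem-persist}. We use only every second junction, which halves this exponent in Proposition~\ref{prop-weights}. Finally, we add up the errors at the junctions without looking for cancellation.
\end{remark}

\subsection{Outline}

In Section~\ref{sec-schaeffer} we review the encodings that we need. In Section~\ref{sec-geo} we bound the number of successor paths needed to form a geodesic. In Section~\ref{sec-proofs} we couple the encoding processes and prove the two theorems.

\section{Schaeffer-type constructions}\label{sec-schaeffer}

In this section we recall the encoding of labeled maps by mobiles and its specialization to the UIHPQ. We also record some elementary estimates.

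\subsection{Encoding labeled maps}\label{sec-mobile}

Consider a finite planar map with integer vertex labels $\ell$ which differ by exactly $1$ along each edge. Place a black vertex in each face, and join it to each corner of that face which is followed clockwise by a smaller label. Then delete the original edges and the local minima of $\ell$.

By~\cite[Theorem~1]{BFG14}, which extends~\cite{BDG04,Mie09}, the resulting \emph{mobile} is a connected planar map with one face for each local minimum, and it determines the labeled map. To recover the edges, join each labeled corner of the mobile to its \emph{successor}. This is the next corner in the contour of its face whose label is smaller by one, or the local minimum of that face if there is no such corner. A \emph{successor path} is a path obtained by iterating this operation. A \emph{down edge} at a vertex is an edge which leads to a smaller label. We use the following standard features of the construction.

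\begin{itemize}
\item[(M1)] Labels decrease by at most $1$ at each step of the contour. So the successor path from a corner visits the first subsequent corner with each smaller label. Successor paths do not cross.
\item[(M2)] We can name the two sides of a directed path so that a label-decreasing path is a successor path if and only if it has no down edge on its \emph{left} at any interior vertex.
\item[(M3)] Between two consecutive mobile edges at a black vertex, the boundary of the corresponding face consists of one descent followed by ascents, all lying in one face of the mobile. Read backward, the ascents follow the successor path from the corner which comes just after the second mobile edge.
\end{itemize}

The black vertex of a quadrangle has degree $2$. We regard it as an edge, along which the label changes by $-1$, $0$ or $1$.

On plane trees with such labels and a prescribed root label, $\rho(\frk t)=\frac12\,12^{-\#\text{edges}}$ is a probability measure. Under $\rho$ the tree is a critical geometric Galton--Watson tree and the label increments are independent and uniform. If the root label is $l\ge1$, then by~\cite{BDG03}
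\begin{equation}\label{eqn-u}
u_l:=\rho(\text{all labels are positive})=\frac{l(l+3)}{(l+1)(l+2)} .
\end{equation}

\subsection{Encoding disks and the UIHPQ}\label{sec-uihpq}

Take a uniform $\pm1$ bridge $b$ of length $2P$. At each down-step, i.e.\ each $j$ with $b_{j+1}=b_j-1$, attach an independent tree of law $\rho$ with root label $b_j$. This is a mobile with one face. It encodes a boundary-rooted quadrangulation $Q_P$ of perimeter $2P$ with a marked vertex $z$. The labels are the distances to $z$ up to an additive constant, and
\begin{equation}\label{eqn-disk}
\P[Q_P=q]=12^{-|q|}\,2^{-P}\binom{2P}{P}^{-1}.
\end{equation}

The same construction with a two-sided simple random walk $(b_j)_{j\in\Z}$, $b_0=0$, gives the UIHPQ~\cite{CM15,BMR19}. The vertex $\lambda(j)$ is found by taking the first tree attached at or after $j$ and following the successor path from its first corner down to label $b_j$.

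Index the trees and the corners by $\Z$, so that tree $0$ is the first one attached at some $j\ge0$ and corner $0$ is its first corner. For a corner $i$, let $\mathbf p(i)$ be its vertex, $L(i)$ its label, $k(i)$ the index of its tree and $H(i)$ its height in that tree. The contour function $C=H-k$ is a simple random walk for $i\ge0$. We have the usual bound~\cite[Section~3.3]{GM17}
\begin{equation}\label{eqn-dL}
\dist(\mathbf p(i),\mathbf p(i'))\le d_L(i,i')+2 .
\end{equation}

\subsection{Distance bounds for the UIHPQ}

\begin{lem}\label{lem-window}
Let $M\ge1$. Let $j^+$ be the first down-step $j\ge0$, and $j^-$ the last down-step $j<0$, with $b_j\le-M$. Every vertex of $B_{M-1}(\lambda(0))$ lies in a tree attached strictly between $j^-$ and $j^+$, and $j^-<j<j^+$ whenever $\lambda(j)$ lies in this ball. Moreover $\P[j^+-j^->t]\preceq Mt^{-1/2}$.
\end{lem}
\begin{proof}
Labels in the ball exceed $-M$. By (M1), an edge between two such labels cannot pass over a corner with label at most $-M$, such as the corners at the roots of the trees at $j^\pm$. This gives the first claim. The second follows from the description of $\lambda(j)$. The third is the usual tail bound for hitting times of simple random walk.
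\end{proof}

\begin{lem}\label{lem-bdy}
For each $\ep>0$, w.v.h.p.\ $\dist(\lambda(i),\lambda(j))\le N^\ep|i-j|^{1/2}$ for all integers $i,j\in[-N,N]$.
\end{lem}
\begin{proof}
By~\cite[Section~1]{CC18}, $\xi_j=\dist(\lambda(0),\lambda(j))$ is a nearest-neighbor Markov chain which steps up from $x$ with probability $(x+4)/(2x+4)$. Hence $\E[\xi_{j+1}^{2q}-\xi_j^{2q}\mid\xi_j]\preceq1+\xi_j^{2q-2}$. By induction, $\E\xi_j^{2q}\preceq j^q$ for each integer $q\geq1$. We conclude by translation invariance, Markov's inequality and a union bound.
\end{proof}

\subsection{Pruning the UIHPQ}\label{sec-pruning}

We recall the following from~\cite{CM15,CC18}; see~\cite[Sections~3.4 and~4.5]{GM17}. The UIHPQ is obtained from a UIHPQ$_\sS$ $Q_\sS$, with boundary vertices $(v_k)_{k\in\Z}$, by attaching an independent finite rooted quadrangulation $q_k$ at each $v_k$. Write $2l_k$ for its perimeter. For $k\ne0$, the law of $q_k$ gives a quadrangulation $q$ of perimeter $2l$ probability proportional to $12^{-|q|}8^{-l}$, and $\E[2l_k+1]=3$. The law of $q_0$ is biased by $2l+1$. The root of the UIHPQ is on $q_0$ or adjacent to it.

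\begin{lem}\label{lem-dangling}
Let $e_k$ be the number of edges of $q_k$. For $k\ne0$,
\[
\P[e_k>t]\preceq t^{-3/4},\qquad\P[l_k>t]\preceq t^{-3/2},\qquad\P[\diam q_k>R^{0.87}]\preceq R^{-2.6}.
\]
For $k=0$ the same bounds hold with exponents $1/4$, $1/2$ and $0.86$.
\end{lem}
\begin{proof}
A quadrangulation with $e$ edges has at least $e/2$ vertices. So for $l\geq1$ and any event $\mcl A$, \eqref{eqn-disk} gives
\[
\P[l_k=l,\ q_k\in\mcl A]\preceq l^{-1/2}\,\E[e(Q_l)^{-1};\,Q_l\in\mcl A],
\]
with an extra factor $l$ if $k=0$. Here $e(Q_l)$ is distributed as the hitting time of $-l$ by simple random walk, so $\P[e(Q_l)=t]\preceq lt^{-3/2}e^{-cl^2/t}$. Summing gives the tails of $e_k$ and $l_k$.

The diameter of $Q_l$ is at most $2$ plus twice the range of its labels. By the standard moment bounds for bridges and discrete snakes, w.v.h.p.\ this is at most $R^{0.87}$ on the event that $e(Q_l)\le R^{3.47}$ and $l\le R^{1.735}$. The diameter bounds now follow from the two tail bounds.
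\end{proof}

\section{Decomposing geodesics into successor paths}\label{sec-geo}

The goal of this section is the following proposition. Here a successor path may be run in either direction.

\begin{prop}\label{prop-links}
For each $\ep>0$, the following holds in the UIHPQ with probability $1-O(R^{-4})$. Any two vertices of $B_R(\lambda(0))$ are joined by a geodesic which is a concatenation of at most $R^{0.877+\ep}$ successor paths. Moreover, all corners of vertices of $B_{2R}(\lambda(0))$ lie in $[-R^{30},R^{30}]$.
\end{prop}

In Section~\ref{sec-triangles} we introduce weighted geodesic triangles. In Sections~\ref{sec-persist}--\ref{sec-weights} we show that triangles with many junctions have very small total weight. In Section~\ref{sec-links} we show that such triangles are unlikely to occur in the map.

\subsection{Triangles and bands}\label{sec-triangles}

A \emph{triangle} is a quadrangulation $\Delta$ with simple boundary, with three marked vertices which divide the boundary into three geodesics of $\Delta$, its \emph{sides}. Each side is declared either \emph{strict} or \emph{free}. A strict side must be the only geodesic in $\Delta$ between its endpoints. No condition is placed on a free side. The \emph{weight} of $\Delta$ is
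\begin{equation}\label{eqn-w}
w(\Delta)=12^{-|\Delta|}\prod_{\gamma\text{ strict}}2^{|\gamma|/2}\prod_{\gamma\text{ free}}2^{-|\gamma|/2}.
\end{equation}

A \emph{band} of length $l$ is a quadrangulation $D$ whose boundary, not necessarily simple, consists of two geodesics of length $l$ from one marked vertex to another. Its weight is $w(D)=12^{-|D|}2^{-l}$. It is \emph{primitive} if its two sides meet only at their endpoints.

\begin{lem}\label{lem-bands}
The bands of length $l$ have total weight at least $1/3$. If $\omega_l$ is the total weight of the primitive bands of length $l$, then $\sum_ll\,\omega_l\le3$.
\end{lem}
\begin{proof}
Label a band by the distance to one of its ends. Its mobile consists of $l$ arbitrary trees with positive labels and root labels $1,\dots,l$. So the total weight is $u_1\cdots u_l=\frac{l+3}{3(l+1)}\in[1/3,1]$.

Every band is uniquely a concatenation of primitive ones. So $\omega(s)=\sum_l\omega_ls^l$ satisfies $1-s\le1-\omega(s)\le3(1-s)$ for $s\in(0,1)$. Let $s\uparrow1$.
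\end{proof}

\emph{Gluing a band.} Suppose that we glue one side of a band $D$ to a side $\gamma$ of the same length $l$ of a triangle. Send each vertex of $D$ at distance $j$ from the first end of $D$ to $\gamma(j\wedge l)$. This defines a $1$-Lipschitz retraction onto the old map, which takes the new side to $\gamma$. Consequently distances between old vertices do not change and the result is again a triangle. Its other strict sides remain strict, since a geodesic passing through $D$ can be rerouted along $\gamma$.

If $\gamma$ was strict, the operation is injective: every geodesic between the ends of $\gamma$ lies in $D$, so $\gamma$ is the one farthest from the new side. If we then declare the new side free, the weight is multiplied by $w(D)$. Thus, by Lemma~\ref{lem-bands}, \emph{a strict side can be made free at the cost of a factor $3$ in total weight}.

Let $\mcl T$ be the set of triangles with corners $x,y,m$ in counterclockwise order, with $[x,m]$ strict and $[y,m]$ free. We call $[x,y]$ the \emph{base} and $m$ the \emph{apex}. The base has a fixed declaration, and what follows applies to both choices. We consider two kinds of interior vertices of the base.
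\begin{itemize}
\item A \emph{turning point} is one whose two neighbors on the base are both farther from $m$.
\item Call $\Delta\in\mcl T$ \emph{flat} if its base is strict and $\dist(y,m)=\dist(y,x)+\dist(x,m)$. A \emph{fork} of a flat triangle is an interior base vertex from which some geodesic to $m$ starts with an edge not in the base.
\end{itemize}

\begin{lem}\label{lem-cut}
Let $p$ be a turning point of $\Delta\in\mcl T$. Cutting along the geodesic $\sigma$ from $p$ to $m$ which is closest to $[y,m]$ gives triangles $\Delta_1,\Delta_2\in\mcl T$ with bases $[x,p]$ and $[p,y]$. The map $(\Delta,p)\mapsto(\Delta_1,\Delta_2)$ is injective, $w(\Delta)=w(\Delta_1)w(\Delta_2)$, and the other turning points of $\Delta$ are turning points of the pieces. The same holds for flat triangles and forks, and then the pieces are flat.
\end{lem}
\begin{proof}
The path $\sigma$ meets the base only at $p$. For a turning point, a second intersection would force the distance to $m$ to decrease along the base from $p$. For a fork, $\sigma$ starts with an edge outside the base, and it cannot return because the base is strict.

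Let $m_1$ and $m_2$ be the first vertices of $\sigma$ on $[x,m]$ and on $[y,m]$. After $m_1$, $\sigma$ follows $[x,m]$ because that side is strict. After $m_2$, it follows $[y,m]$ by the choice of $\sigma$. Since the boundary is simple, one of $m_1,m_2$ equals $m$.

Let $\Delta_1$ have corners $x,p,m_1$ and let $\Delta_2$ have corners $p,y,m_2$. Both have simple boundary, and $[p,m_2]$ is strict in $\Delta_2$ by the choice of $\sigma$. We recover $\Delta$ by gluing these two triangles along $\sigma$, starting from $p$. The glued edges are free in $\Delta_1$ and strict in $\Delta_2$, and every other boundary edge keeps its declaration. So the weights multiply.

Finally, a geodesic from a vertex of $\Delta_i$ to $m$ can be rerouted along $\sigma$ from its first visit to $\sigma$. Thus distances to $m$ in $\Delta$ and distances to $m_i$ in $\Delta_i$ differ by a constant, which gives the remaining claims.
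\end{proof}

\subsection{A persistence estimate}\label{sec-persist}

Let $S$ be a random walk from $0$ with steps uniform in $\{-1,0,1\}$. To each time $i$ attach an independent tree of law $\rho$ with root label $S_i$. For $r\ge0$, consider the trees attached from the first visit to $-r$ up to, but not including, the first visit to $-r-1$. Let $-r-D_r$ be their smallest label. The $D_r$ are i.i.d.\ and nonnegative. Set
\[
\Gamma(h)=\min\{r\ge0:r+D_r\ge h\}\in[0,h].
\]

\begin{lem}\label{lem-persist}
If $\Gamma_1,\Gamma_2$ are independent copies of $\Gamma$, then
\[
\P\big[\Gamma_1(h)+\Gamma_2(h)\le h\text{ for all }h\le N\big]\preceq N^{-0.246}.
\]
\end{lem}
\begin{proof}
\emph{Step 1: the law of $\Gamma$.} Let $f(l)$ be the probability that, when the walk starts from $l$, all trees attached before it hits $0$ have positive labels. Since the walk is recurrent, $f$ is the unique bounded solution of
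\[
f(0)=1,\qquad f(l)=\tfrac13u_l\big(f(l-1)+f(l)+f(l+1)\big).
\]
Substitution shows that $f(l)=2/((l+1)(l+2))$. Hence $\P[D_0<y]=f(y)/f(y-1)=y/(y+2)$ for $y\geq1$.

It follows that $Y(h)=h-\Gamma(h)$ is a Markov chain. From $y$ it moves to $y+1$ with probability $\P[D_0\ge y+1\mid D_0\ge y]=\frac{y+2}{y+3}$. Otherwise fresh variables $D_r$ are examined, and the new state is at most $j$ with conditional probability $\prod_{l=j+1}^y\frac l{l+2}$. Thus
\[
\P[y\to j]=\frac{2(j+1)}{(y+1)(y+2)(y+3)},\qquad0\le j\le y .
\]
In particular the mean increment of $Y$ is exactly $2/3$ from every state.

\emph{Step 2: the mass lost in one step.} Let $\Sigma_h=Y_1(h)+Y_2(h)$, and let $\mcl A_h$ be the event that $\Sigma_{h'}\ge h'$ for all $h'\le h$. We must bound $\P[\mcl A_N]$. Condition on the past up to a large time $h$, on the event $\mcl A_h$. Write $y_i=Y_i(h)$ and $g_i=h-y_i$, so that $g_2\le y_1$ and $g_1\le y_2$.

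Let $E_1=\{Y_1(h+1)<g_2\}$ and $E_2=\{Y_2(h+1)<g_1\}$. On $E_1\cup E_2$ we have $\Sigma_{h+1}\le h$, so $\mcl A_{h+1}$ fails. By independence,
\[
\E[\Sigma_{h+1};E_1]=\sum_{j<g_2}\frac{2(j+1)(j+y_2+2/3)}{(y_1+1)(y_1+2)(y_1+3)}\ge\frac{g_2^2(h-g_2/3)}{(y_1+3)^3},
\]
and similarly for $E_2$. By symmetry assume that $y_2\ge h/2$. Then $\P[E_2]\le2/h$, and so
\[
\E[\Sigma_{h+1};E_1\cap E_2]\le2\,\P[E_1]\le\tfrac4h\,\E[\Sigma_{h+1};E_1].
\]
Put $x_i=g_i/h$ and use $(1-x+3/h)^{-3}\ge1+3x+6x^2-O(1/h)$. We get $\E[\Sigma_{h+1};E_1\cup E_2]\ge\Lambda-O(1/h)$, where
\[
\Lambda=\sum_{(i,j)=(1,2),(2,1)}x_j^2\,(1-x_j/3)\,(1+3x_i+6x_i^2).
\]

\emph{Step 3: a polynomial inequality.} Let $s=x_1+x_2\le1$, $v=x_1x_2$ and $t=\frac12-s$. Expanding,
\[
\Lambda-\big(\tfrac34s-\tfrac16\big)=\tfrac13t^2(2-s)-v\big(\tfrac14+3t+t^2\big)+v^2(14-2s)\ \ge\ \tfrac13t^2(2-s)-\tfrac1{48}\big(\tfrac14+3t+t^2\big)_+^2 .
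\]
If $t\le0$, the right side is at least $-1/768$. If $0\le t\le\frac12$, then $\frac13t^2(2-s)\ge\frac12t^2$ and
\[
\big(\tfrac14+3t+t^2\big)^2\le\big(\tfrac14+\tfrac72t\big)^2\le\tfrac3{16}+\tfrac{147}8t^2,
\]
so the right side is at least $-1/256$. Since $2-s\ge1$, in both cases $\frac43-\Lambda\le(\frac34+\frac1{256})(2-s)$.

Now $2-s=\Sigma_h/h$ and $\frac34+\frac1{256}<0.754$. So for large $h$,
\[
\E[\Sigma_{h+1};\mcl A_{h+1}]\le(1+0.754/h)\,\E[\Sigma_h;\mcl A_h].
\]
Therefore $N\,\P[\mcl A_N]\le\E[\Sigma_N;\mcl A_N]\preceq N^{0.754}$.
\end{proof}

\subsection{Encoding a triangle from one corner}

In this subsection a triangle has corners $p,x,m$ in a fixed cyclic order, and sides $A=[p,x]$, $B=[p,m]$ and $C=[x,m]$. The declarations of the sides are fixed, and at most two are strict. Write $A(j)$ and $B(j)$ for the vertices of $A$ and $B$ at distance $j$ from $p$. Put
\[
k(\Delta)=\tfrac12(|A|+|B|-|C|),\qquad G_\Delta(h)=\tfrac12\big(|A|+h-\dist(x,B(h))\big)\quad(0\le h\le k(\Delta)).
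\]

\begin{lem}\label{lem-corner}
Let $\mcl C$ be the set of such triangles with $|A|\le R$, $k(\Delta)=k$ and $\dist(A(1),m)=|B|+1$. For every nonnegative function $F$ on $\R^{k+1}$ which is nonincreasing in each coordinate,
\[
\sum_{\Delta\in\mcl C}w(\Delta)F(G_\Delta)\preceq\E\big[F(\Gamma(0),\dots,\Gamma(k))\big],
\]
with a universal implicit constant.
\end{lem}
\begin{proof}
\emph{Step 1: adding bands.} By monotone convergence we may restrict to $|B|\le R'$, for some $R'\ge R$. Make the strict sides free by gluing bands. Then attach, by one of its ends, a band of length in $[1,R]$ at $x$ and a band of length in $[1,R']$ at $m$. This prolongs the sides, and we move the corners $x,m$ to the far ends of the two bands. Call the result $\wh\Delta$, and give it the weight \eqref{eqn-w} with three free sides.

The two attachments can be undone, because the boundary was simple before they were made. By the retraction, the sides of $\wh\Delta$ are geodesics, $k$ is unchanged, the condition on $A(1)$ persists, and $G_{\wh\Delta}\le G_\Delta$. By Lemma~\ref{lem-bands},
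\begin{equation}\label{eqn-hat}
3^{-4}RR'\sum_\Delta w(\Delta)F(G_\Delta)\le\sum_{\wh\Delta}w(\wh\Delta)F(G_{\wh\Delta}).
\end{equation}
From now on $A,B,C,x,m$ refer to $\wh\Delta$. Write $|A|=k+a$ and $|B|=k+b$. Then $|C|=a+b$, $1\le a\le2R$ and $1\le b\le2R'$. It suffices to show that each pair $(a,b)$ contributes at most $3\,\E[F(\Gamma)]$ to the right side of \eqref{eqn-hat}.

\emph{Step 2: the mobile.} Label $\wh\Delta$ by $\ell=\ell_x\wedge\ell_m$, where
\[
\ell_x=\dist(x,\cdot)-|A|,\qquad\ell_m=\dist(m,\cdot)-|B| .
\]
The local minima are $x$ and $m$. So the mobile has two faces and a unique cycle. A vertex incident to the face of $x$ has a decreasing path to $x$, so it satisfies $\ell=\ell_x$. The same holds for $m$.

Let $q$ be the vertex of $C$ at distance $a$ from $x$. Along the boundary, the label decreases from $0$ at $p$ to $x$, increases to $-k$ at $q$, decreases to $m$, and increases back to $p$. After a reflection if necessary, this is the direction which defines the mobile edges at the black vertex $o$ of the exterior face. There are $k+a+b$ such edges, one for each descent.

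On $A\setminus\{p\}$ we have $\ell_m>\ell$, by the condition on $A(1)$. So the edges of $A$ lie in the face of $x$. On $C$ beyond $q$ we have $\ell_x>\ell$, so the edges from $q$ to $m$ lie in the face of $m$. By (M3), $op$ and $oq$ are the only edges at $o$ which separate the two faces.

The mobile therefore consists of $o$, a path from $p$ to $q$ which we call the \emph{spine}, a tree on each side of each spine vertex, and one tree for each of the other $k+a+b-2$ edges at $o$. A spine vertex $u$ satisfies $\ell_x(u)=\ell_m(u)=\ell(u)$. Since $|C|\le\dist(x,u)+\dist(u,m)$, this gives $\ell(u)\ge-k$.

Use the spine labels and the trees on the $m$ side of the spine to define $\Gamma(h)$ for $h\le k$, as in Section~\ref{sec-persist}. This only involves the spine up to its first visit to $-k$. We claim that
\begin{equation}\label{eqn-GGamma}
G_{\wh\Delta}(h)\ge\Gamma(h)\qquad(h\le k).
\end{equation}
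By (M3), $B$ is the successor path from the corner of $p$ at which the contour of the face of $m$ starts to run along the spine. Let $r=\Gamma(h)$, and let $u$ be the first spine vertex with label $-r$. All corners of this contour before $u$ have labels larger than $-h$. By (M1), the successor path from the first corner of $u$ passes through $B(h)$. Hence
\[
\dist(x,B(h))\le\dist(x,u)+\dist(u,B(h))\le(|A|-r)+(h-r),
\]
which is \eqref{eqn-GGamma}.

\emph{Step 3: the weight.} Suppose that the spine has $s$ edges. Each interior face of $\wh\Delta$ gives one edge of the spine or of a tree, and the perimeter is $2(k+a+b)$. So
\[
w(\wh\Delta)=2^{-(k+a+b)}\,12^{-s}\,2^{2(s+1)+(k+a+b-2)}\prod_{\frk t}\rho(\frk t)=3^{-s}\prod_{\frk t}\rho(\frk t).
\]
This is the probability that $S$ follows the spine labels for $s$ steps and that independent trees take the given values. Apply \eqref{eqn-GGamma}, drop all constraints on the trees, and sum over $s$. The result is at most $\E[F(\Gamma)]$ times the expected number of visits of $S$ to $-k$ before it hits $-k-1$. That expectation is $3$.
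\end{proof}

\subsection{Triangles with many turning points or forks}\label{sec-weights}

\begin{prop}\label{prop-weights}
Fix $\ep,K>0$. Each of the following sets has total weight $O(R^{-K})$:
\begin{enumerate}
\item the triangles in $\mcl T$ with base of length at most $R$ and at least $R^{0.877+\ep}$ turning points;
\item the flat triangles with at least $R^\ep$ forks.
\end{enumerate}
\end{prop}
\begin{proof}
For the first set, let $N(\Delta)$ be the number of turning points, and let all sums be over bases of length at most $R$. We first bound $W=\sum w(\Delta)N(\Delta)$.

Cut $\Delta$ at a turning point $p$ as in Lemma~\ref{lem-cut}. View each piece $\Delta_i$ from the corner $p$, with $A$ in the base and $B$ along $\sigma$. Both pieces satisfy the condition on $A(1)$ in Lemma~\ref{lem-corner}, and $k_i:=k(\Delta_i)\le R$. Since the base of $\Delta$ is a geodesic,
\[
\dist(x,p)+\dist(p,y)\le\dist(x,\sigma(h))+\dist(\sigma(h),y).
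\]
That is, $G_{\Delta_1}(h)+G_{\Delta_2}(h)\le h$ for all $h\le k_1\wedge k_2$. The indicator of this condition is nonincreasing in each $G_{\Delta_i}$. Applying Lemma~\ref{lem-corner} to each piece and then Lemma~\ref{lem-persist} gives
\[
W\preceq\sum_{0\le k_1,k_2\le R}(1+k_1\wedge k_2)^{-0.246}\preceq R^{1.754}.
\]

Now mark $2j-1$ turning points, and cut at the second, the fourth, and so on. This gives $j$ triangles with one marked turning point each. By Lemma~\ref{lem-cut},
\[
\sum w(\Delta)\binom{N(\Delta)}{2j-1}\le W^j .
\]
So the first set has weight $O(R^{1.754j-(2j-1)(0.877+\ep)})=O(R^{0.877+\ep-2j\ep})$. Take $j$ large.

For the second set, make the two strict sides of a flat triangle free. The result is a primitive band from $y$ to $m$ with a marked vertex on one side. By Lemma~\ref{lem-bands}, all flat triangles together have weight at most $9\cdot3=27$. Let $N'(\Delta)$ be the number of forks. Cutting at $j$ marked forks gives $\sum w(\Delta)\binom{N'(\Delta)}j\le27^{j+1}$, and we again take $j$ large.
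\end{proof}

\subsection{Proof of Proposition~\ref{prop-links}}\label{sec-links}

We first treat the disk. We write $R^{O(1)}$ for a factor bounded by a fixed power of $R$.

\begin{lem}\label{lem-disk}
Let $P=R^{21}$ and $\ep>0$. W.v.h.p., either $|Q_P|>R^{50}$, or any two vertices of $Q_P$ at distance at most $2R$ are joined by a geodesic made of at most $R^{0.877+\ep}$ successor paths.
\end{lem}
\begin{proof}
\emph{Step 1: special vertices.} Call a geodesic $\gamma$ from $u$ to $v$ \emph{leftmost} if, at each interior vertex, no edge on its left leads closer to $v$. One exists for every pair $u,v$, by a greedy construction. An interior vertex $p\ne z$ of such a $\gamma$ is \emph{special} in either of the following cases.
\begin{itemize}
\item[(a)] Both neighbors of $p$ on $\gamma$ have larger labels.
\item[(b)] The label decreases along all of $\gamma$, and there is a down edge on the left of $\gamma$ at $p$.
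\end{itemize}
Suppose that $\gamma$ has $n$ special vertices, with $n$ large. At least $n/2$ of them have a down edge on one and the same side of $\gamma$, which we take to be the left side in case (b). At each of these vertices, take the leftmost down edge on that side and continue it as a successor path to $z$. We call these paths \emph{arms}.

An arm does not meet $\gamma$ again. In case (a), that would force the label to decrease along $\gamma$ from $p$. In case (b), the first edge of the arm would lead closer to $v$.

\emph{Step 2: finding a triangle.} The arms do not cross, so after a small perturbation they are disjoint except at $z$. Two consecutive arms and the segment of $\gamma$ between them bound a region. These regions are disjoint, so at most one contains the exterior face. Choose a run of at least $n/4-1$ consecutive regions which avoids the exterior face.

Let $m$ be the first common vertex of the two extreme arms of the run. Let $\Delta$ be the part of the run bounded by $\gamma$ and by these two arms up to $m$. It is a triangle with base on $\gamma$ and apex $m$, and $z$ is not in its interior.

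Each intermediate arm hits one of the extreme arms, and can then be continued along it to $m$. So its starting point $p$ is at distance $\ell(p)-\ell(m)$ from $m$ in $\Delta$. Since $\dist(\cdot,m)\ge\ell-\ell(m)$ everywhere, these points are turning points in case (a). There are at least $n/4-2$ of them.

We now declare the sides. Directing the base along $\gamma$ and the other two sides toward $m$, we declare a side strict if $\Delta$ is on its left, and free otherwise. This is legitimate. A second geodesic in $\Delta$ between the ends of the base would leave $\gamma$ on its left by an edge leading closer to $v$. A second geodesic in $\Delta$ between the ends of one of the other sides would leave it on its left by a down edge, contrary to (M2) and the choice of the first edge of the arm.

Exactly one of the two sides at $m$ is strict, so $\Delta\in\mcl T$ up to reflection. In case (b), $\Delta$ is on the left of $\gamma$ and of the arm starting at the lower end of the base. So $\Delta$ is flat, and the intermediate points are forks.

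Let $O$ be the map obtained by deleting the interior of $\Delta$. It has a hole bounded by three geodesics. Give these the opposite declarations and define $w(O)$ by \eqref{eqn-w}, counting only the quadrangles. Then $12^{-|Q_P|}=w(\Delta)w(O)$. The sides declared strict in $O$ have $O$ on their left. They need not be unique geodesics in $O$, but for the reasons just given they have the following property:
\begin{equation}\label{eqn-local}
\text{at an interior vertex of the side, no other edge of $O$ leads closer to its final endpoint.}
\end{equation}

\emph{Step 3: the weight of the outside.} We claim that the total weight of all $O$ which arise in this way, with $|O|\le R^{50}$, is at most $R^{O(1)}\,2^P\binom{2P}P$. Marked vertices and the root contribute only factors $R^{O(1)}$.

Inside the hole, glue a band to each side declared strict. We may use only bands with $R^{O(1)}$ faces, since by the proof of Lemma~\ref{lem-bands} these still have total weight at least $1/4$. By \eqref{eqn-local}, a seam is determined by its first edge: at each later vertex, turn through $O$ and take the first edge which leads closer to the endpoint. So the gluing is at most $R^{O(1)}$-to-one. It therefore suffices to treat maps with $R^{O(1)}$ faces and three free sides, of given lengths with sum $2P'$.

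Let $x,y,m$ be the corners of the hole. Label such a map by
\[
\big(\dist(x,\cdot)-\dist(x,y)\big)\wedge\big(\dist(m,\cdot)-\dist(m,y)\big).
\]
The labels around the hole are determined by the side lengths. There are at most $R^{O(1)}\binom{2P}P$ possibilities for the labels around the exterior face. There are at most two local minima, so the mobile has at most one cycle.

Identify the black vertices of the hole and of the exterior face. The resulting graph becomes a tree after at most two edges are deleted, and there are $R^{O(1)}$ ways to put these edges back. Removing the identified vertex leaves at most $P+P'$ trees with prescribed root labels. For each tree the sum of $12^{-\#\text{edges}}$ is $2$. The factor $2^{P'}$ cancels against the weight of the three free sides, and the claim follows.

\emph{Step 4: conclusion.} By Steps 2 and 3, \eqref{eqn-disk} and Proposition~\ref{prop-weights}, w.v.h.p.\ the following holds if $|Q_P|\le R^{50}$. No leftmost geodesic of length at most $2R$ has more than $R^{0.877+\ep/3}$ special vertices of type (a), or more than $R^{\ep/3}$ of type (b).

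Given two vertices, split a leftmost geodesic between them into $O(R^{0.877+\ep/3})$ pieces on which the label is monotone. Replace each piece by a leftmost geodesic from its upper end to its lower end. The label decreases along the new piece, so by (M2) it consists of at most $R^{\ep/3}+1$ successor paths.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-links}]
Apply Lemma~\ref{lem-window} with $M=2R+2$. With probability $1-O(R^{-4})$ we have $|j^\pm|\le R^{10}$, and the trees attached in $[-R^{10},R^{10}]$ have at most $R^{30}$ corners in total. This gives the second assertion.

On this event, $B_{2R}(\lambda(0))$ and the successor paths inside it are determined by the walk and the trees on $[-R^{10},R^{10}]$. By the proof of Lemma~\ref{lem-window}, the same data placed in the encoding of $Q_P$ give the same ball. All geodesics between vertices of $B_R(\lambda(0))$ stay in this ball.

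For $P=R^{21}$, the local limit theorem shows that the law of these steps of the bridge has density bounded below with respect to the law of the unconditioned steps. Also $\P[|Q_P|>R^{50}]\preceq P/R^{25}=R^{-4}$. So the first assertion follows from Lemma~\ref{lem-disk}.
\end{proof}

\section{Coupling with the Brownian half-plane}\label{sec-proofs}

In Section~\ref{sec-coupling} we couple the encoding processes. In Sections~\ref{sec-general} and~\ref{sec-simple} we prove Theorem~\ref{thm-strong} for the UIHPQ and for the UIHPQ$_\sS$. In Section~\ref{sec-rate} we deduce Theorem~\ref{thm-rate}.

\subsection{Coupling the encoding processes}\label{sec-coupling}

Both encodings consist of two independent halves which are mirror images of each other in law, apart from the label of the first discrete root. In the continuum this is Pitman's theorem: $(\wh H(-t),\wh k(-t))_{t\ge0}$ has the law of $(\beta-\inf\beta,\inf\beta)$ for a Brownian motion $\beta$ and its running infimum. So in the next two proofs we only consider positive times.

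We use the theorem of Koml\'os, Major and Tusn\'ady~\cite{KMT76} in the following form. A centered random walk whose steps have an exponential moment can be coupled with a Brownian motion of the same variance so that, w.v.h.p., they differ by at most $\log^2N$ up to time $N$.

\begin{lem}\label{lem-kmt}
There is a coupling such that for each $\ep>0$, w.v.h.p., for all $|t|\le N$,
\[
|H(\lfloor t\rfloor)-\wh H(t)|+|k(\lfloor t\rfloor)-\wh k(t)|+|L(\lfloor t\rfloor)-\sqrt{2/3}\,Z(t)|\le N^\ep .
\]
\end{lem}
\begin{proof}
Couple $C$ with $X$ by~\cite{KMT76}. W.v.h.p.\ the first two terms are then at most $K:=4\log^2N$. The root labels of successive trees form a centered walk with geometric tails and variance $2$. We couple it independently with $\sqrt{2/3}\,\frk b$. It remains to couple the labels measured from the roots.

For an integer $i$, let $W_i$ be the sequence of these labels along the ancestral line of corner $i$, indexed by height. Let $\wh W_i$ be the corresponding path of the Brownian snake, with variance $2/3$ per unit height. Extend both as constants beyond their lifetimes $H(i)$ and $\wh H(i)$.

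We construct these paths one at a time, starting with $i=0$ and $i=1$. In each block $(2^{n-1},2^n]$ we treat $2^n$ first, and then successive midpoints. When $i$ is treated, call the nearest previously treated time on either side a \emph{neighbor} of $i$. The part of $W_i$ which is already determined ends at height
\[
h_i=\max_{i'\text{ neighbor of }i}\ \min_{[i\wedge i',\,i\vee i']}H .
\]
Above this height $W_i$ continues as an independent walk with steps uniform in $\{-1,0,1\}$. Similarly, $\wh W_i$ continues as an independent Brownian motion above a height $\wh h_i$, and $|h_i-\wh h_i|\le K$. For these two continuations we use a fresh pair coupled as in~\cite{KMT76}. Both families then have the correct law.

Let $i'$ attain the maximum in $h_i$. Below height $h_i-K$ we have $W_i=W_{i'}$ and $\wh W_i=\wh W_{i'}$. W.v.h.p.\ all the paths involved oscillate by $O(K)$ on height intervals of length $2K$. Hence
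\[
\|W_i-\wh W_i\|_\infty\le\|W_{i'}-\wh W_{i'}\|_\infty+O(K).
\]
Passing repeatedly from a time to a neighbor leads to $0$ in $O(\log N)$ steps. So the error is $O(\log^3N)$ for all $i\le N$.

Finally, extend the snake to non-integer times using its conditional law. By Kolmogorov's criterion, the oscillation of $Z$ on a unit interval has moments of all orders, bounded uniformly in the interval. So w.v.h.p.\ it is at most $N^{\ep/2}$ on every unit interval in $[-N,N]$.
\end{proof}

The next lemma says that points which are close in the forest are close in the surface.

\begin{lem}\label{lem-tree}
For each $\ep>0$, w.v.h.p.\ the following hold for all integers $i,i'\in[-N,N]$. We have $\dist(\mathbf p(i),\mathbf p(i'))\le N^\ep d_C(i,i')$. If $ii'\ge0$, then $\sd(i,i')\le N^\ep(1+d_X(i,i'))$.
\end{lem}
\begin{proof}
The pseudometric $d_C$ is graph distance in the forest with consecutive roots joined by edges. Adjacent vertices of a tree lie on a common quadrangle. W.v.h.p.\ consecutive roots are at most $\log^2N$ boundary steps apart. This gives the first bound.

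For the second, let $i<i'$ and let $u$ minimize $X$ on $[i,i']$. Put $s_0=i$. Let $s_{n+1}$ be the first time at or after $s_n+1$ at which $X$ equals its running minimum since time $i$. Let $g\in[s_n,s_n+1]$ be the last time up to $s_n+1$ with this property. Then $d_X(g,s_{n+1})=0$, so $\sd(s_n,s_{n+1})\le d_Z(s_n,g)$. W.v.h.p.\ this is at most $N^{\ep/2}$ whenever $s_n\le N$.

At each step the running minimum drops by at least $1$ with a fixed positive probability, independently of the past. So w.v.h.p.\ at most $(2+X(i)-X(u))\log^2N$ of the $s_n$ precede $u$. The time $u$ is either one of the $s_n$ or lies in some $[s_n,s_n+1]$. Hence
\[
\sd(i,u)\preceq N^{\ep/2}\log^2N\,(1+X(i)-X(u)).
\]
The same argument, run backward from $i'$, bounds $\sd(u,i')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-strong} for the UIHPQ}\label{sec-general}

We prove the theorem with $0.8775$ in place of $0.878$ and with failure probability $O(R^{-4})$. Use the coupling of Lemma~\ref{lem-kmt}. For $i\in\Z$, let $\phi=\mathbf p(i)$ on $[i,i+\frac12)$, and let $\phi$ be the vertex of the successor of corner $i$ on $[i+\frac12,i+1)$. Each edge is drawn from exactly one corner, so $\Leb(\phi^{-1}(v))=\frac12\deg v$. This is assertion~3.

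Proposition~\ref{prop-links} bounds continuum distances by discrete ones. To get the reverse bound we compare with a sequence of finer and finer maps.

\emph{Step 1: maps at all mesh sizes.} For $j\ge0$, the pair $(4^jX(16^{-j}\cdot),2^jZ(16^{-j}\cdot))$ has the law of $(X,Z)$. Couple it with a UIHPQ $Q^j$ as in Lemma~\ref{lem-kmt}, with $Q^0=Q$ and with the $Q^j$ conditionally independent given the continuum processes. Set
\[
\sd_j(s,t)=2^{-j}\dist\big(\mathbf p_j(\lfloor16^js\rfloor),\mathbf p_j(\lfloor16^jt\rfloor)\big),\qquad R_j=2^jR .
\]
Fix a small $\ep>0$. We work on the event that, for every $j$, Proposition~\ref{prop-links} holds for $Q^j$ with radius $5R_j$, and Lemmas~\ref{lem-kmt} and~\ref{lem-tree} hold at level $j$ with $N=R_j^{32}$ and with $R_j^\ep$ in place of $N^\ep$. We also require $\dist(\lambda_j(0),\mathbf p_j(0))\le R_j^\ep$. This event has probability $1-O(\sum_jR_j^{-4})=1-O(R^{-4})$.

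\emph{Step 2: one-sided comparisons.} Let $\delta$ be $\sd_{j+1}$, or $\sd_{j-1}$ if $j\ge1$, or $\sd$ if $j=0$. Put $e_j=2^{-j}R_j^{0.8772}$. We claim that for large $R$,
\begin{equation}\label{eqn-onesided}
\delta(s,t)\le\sd_j(s,t)+e_j\qquad\text{whenever }\sd_j(0,s)\vee\sd_j(0,t)\le4R .
\end{equation}
Identify corner $i$ of $Q^j$ with the time $16^{-j}i$. Join the two vertices by a geodesic of $Q^j$ as in Proposition~\ref{prop-links}. All corners involved lie in the range covered by Step~1.

If a successor path runs from corner $i$ to corner $i'$, then $L_j(i')=\min_{[i,i']}L_j$. By Lemma~\ref{lem-kmt}, together with \eqref{eqn-dL} or the bound $d_\infty\le d_Z$,
\[
2^j\delta(i,i')\le L_j(i)-L_j(i')+O(R_j^\ep).
\]
The difference $L_j(i)-L_j(i')$ is the length of the path.

At a junction we pass between two corners $i,i'$ of one vertex. They lie in the same half of the forest and satisfy $d_{C_j}(i,i')=0$. By Lemma~\ref{lem-kmt}, their distance in the forest which defines $\delta$ is $O(R_j^\ep)$ in lattice units. So Lemma~\ref{lem-tree} gives $2^j\delta(i,i')=O(R_j^{2\ep})$. Rounding $s$ and $t$ to corners costs no more than this.

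There are $O(R_j^{0.877+\ep})$ pieces. Summing over them gives \eqref{eqn-onesided} if $\ep$ is small enough.

\emph{Step 3: passing to the limit.} For all $s,t\in\R$,
\begin{equation}\label{eqn-limsup}
\limsup_{j\to\infty}\sd_j(s,t)\le\sd(s,t).
\end{equation}
Indeed, fix a finite chain as in the definition of $d_\infty$. By \eqref{eqn-dL} and Lemmas~\ref{lem-kmt} and~\ref{lem-tree}, the $\sd_j$-length of each of its steps exceeds the $\sqrt{2/3}\,d_Z$-cost of that step (zero for a free step) by at most $O(2^{-j}R_j^{2\ep})$. This tends to $0$.

Note that $\sum_je_j\preceq R^{0.8772}$. If $s\in I_R$, then $\sd(0,s)\le3R$, either by definition or by \eqref{eqn-onesided} with $j=0$. By \eqref{eqn-limsup}, $\sd_j(0,s)\le3R+1$ for large $j$. A downward induction using \eqref{eqn-onesided} then gives $\sd_j(0,s)\le4R$ for every $j$.

So \eqref{eqn-onesided} applies at every level to any $s,t\in I_R$. With \eqref{eqn-limsup} it yields
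\[
\sd(s,t)-e_0\le\sd_0(s,t)\le\sd(s,t)+\sum_{j\ge1}e_j .
\]
Since $\phi(t)$ is within distance $1$ of $\mathbf p(\lfloor t\rfloor)$, this proves assertion~1.

\emph{Step 4: the boundary.} With probability $1-O(R^{-4})$ we have $|T(\pm R^2)|\le R^{30}$. Let $|r|\le R^2$. At time $T(r)$ we have $\wh H=0$ and $\wh k=r$. By Lemmas~\ref{lem-kmt} and~\ref{lem-tree}, $\phi(T(r))$ is within distance $O(R^{2\ep})$ of the root of tree $\lfloor r\rfloor$.

This root is $\lambda(j)$, where $j$ is the position of the corresponding down-step. W.v.h.p.\ $|j-2r|\le R^{1+\ep}$ for all such $r$. By Lemma~\ref{lem-bdy}, $\lambda(j)$ is within distance $R^{1/2+2\ep}$ of $\lambda(\lfloor2r\rfloor)$. This proves assertion~2. \qed

\subsection{Proof of Theorem~\ref{thm-strong} for the UIHPQ$_\sS$}\label{sec-simple}

Realize $Q_\sS$ inside the UIHPQ as in Section~\ref{sec-pruning}, and let $\phi$ be the map constructed above. The inclusion is isometric, and collapsing each $q_k$ to $v_k$ is a $1$-Lipschitz retraction onto $Q_\sS$. Let $\phi_\sS$ be $\phi$ followed by this retraction.

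We can write $v_k=\lambda(J_k)$, where $|J_k|\ge|k|-1$ and $|J_k|$ is a sum of $|k|$ independent copies of $2l_1+1$, up to an error $O(1+l_0)$. The following hold with probability $1-O(R^{-1/5})$.
\begin{itemize}
\item Every $v_k\in B_{3R}(\lambda(0))$ has $|k|\le R^{2.4}$, by Lemma~\ref{lem-window}.
\item $\diam q_k\le R^{0.87}$ for all $|k|\le R^{2.4}$, by Lemma~\ref{lem-dangling} and a union bound.
\item $\sum_{|k|\le R^{2.4}}e_k\le R^{3.87}$. Here $e_k$ is the number of edges of $q_k$, and we use Lemma~\ref{lem-dangling} and Markov's inequality after truncating at $R^{3.87}$.
\item $|J_k-3k|\le R^{1.7}$ for all $|k|\le R^2$. Indeed $l_1$ has a finite moment of order $1.4$. So the von Bahr--Esseen and Doob inequalities bound the failure probability by $O(R^{2-1.7\cdot1.4})+\P[l_0>cR^{1.7}]$.
\end{itemize}

By the first two items, the set $I_R$ for $Q_\sS$ is contained in the set $I_{2R}$ for the UIHPQ, and on the latter $\dist(\phi,\phi_\sS)\le R^{0.87}$. So assertion~1 follows from Section~\ref{sec-general}.

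By the last item and Lemma~\ref{lem-bdy}, $v_{\lfloor2r/3\rfloor}$ is within distance $R^{0.86}$ of $\lambda(\lfloor2r\rfloor)$ for $|r|\le R^2$. Since the retraction is $1$-Lipschitz, assertion~2 follows.

Finally, the difference in assertion~3 equals $e_k$ at $v_k$ and vanishes at interior vertices. So assertion~3 follows from the first and third items. \qed

\subsection{Proof of Theorem~\ref{thm-rate}}\label{sec-rate}

\emph{Upper bound.} We may assume that $n$ is large. In the coupling of Theorem~\ref{thm-strong}, multiply $\dist$ and $\sd$ by $(9/8)^{1/4}n^{-1/4}$, divide areas by $2n$, and speed up the boundary curves by $\sqrt{2n}$. This turns $Q$ into $\frk Q^n$. It multiplies $d_\infty$ by $(2n)^{-1/4}$, so the rescaled continuum space is again a Brownian half-plane. We denote its metric, measure and curve by $d,\mu,\eta$, and those of $\frk Q^n$ by $d',\mu',\eta'$.

Take $R=n^{1/4}\log n$, $r_n=\frac12\log n$ and $\ep=n^{-0.0304}$. After rescaling, the three error terms in Theorem~\ref{thm-strong} are at most $\ep$, and $I_R$ covers the balls of radius $r_n+1$. The failure of that theorem, and the radii $r>r_n$, contribute $O(n^{-1/20})$ to the expectation. So we work on the event of the theorem and fix $r\le r_n$.

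By assertion~1, the formula
\[
D(x,y)=\inf_{t\in I_R}\big(d(x,\pi(t))+\ep+d'(\phi(t),y)\big)
\]
extends $d$ and $d'$ to a metric on the disjoint union of the two spaces. By assertion~2, $D(\eta(t),\eta'(t))\le3\ep$ whenever $|t|\le r_n$ and $d(\eta(0),\eta(t))\le r_n+1$. In particular, for $t\in I_R$ the distances from $\pi(t)$ and from $\phi(t)$ to the respective roots differ by at most $4\ep$. We bound the three terms of $\dG(\frk B_r\frk Q^n,\frk B_r\frk H)$ using $D$.

The maps $\pi$ and $\phi$ are onto the continuum space and the vertex set, and both spaces are length spaces. So the Hausdorff term is $O(\ep)$.

Both measures are pushforwards of Lebesgue measure, apart from the excess in assertion~3. So the Prokhorov term is at most
\[
O(\ep)+\mu\{x:|d(\eta(0),x)-r|\le4\ep\}.
\]
Integrated against $e^{-r}dr$, the second summand is $O(\ep)\int e^{-d(\eta(0),x)}\,d\mu(x)$. By (H2) and scaling, this has expectation $O(\ep)$.

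For the uniform term it suffices, by symmetry, to consider positive times. Let $\tau_a$ be the first time at which $d(\eta(0),\eta(\cdot))\ge a$. Both truncated curves are stopped at times in $[r\wedge\tau_{r-7\ep},\,r\wedge\tau_{r+7\ep}]$. So the uniform term is at most
\[
3\ep+K_r\,(\tau_{r+7\ep}-\tau_{r-7\ep})^{0.499},
\]
where $K_r$ is the $0.499$-H\"older constant of $\eta$ on $[0,r]$.

By (H1), shift invariance, Kolmogorov's criterion and scaling, every $L^q$ norm of $K_r$ is $O(1+r)$. A Bessel process of dimension $5$ has positive drift. So $\tau_{r+7\ep}-\tau_{r-7\ep}$ is stochastically dominated by a constant multiple of $\ep^2\tau$, where $\tau$ is the hitting time of $1$ by a Brownian motion. Since $\tau$ has all moments of order less than $1/2$, H\"older's inequality bounds the expectation of the uniform term by $O((1+r)\ep^{0.998})$.

Integrating over $r$ gives the upper bound, because $0.0304\cdot0.998>1/33$.

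\emph{Lower bound.} For four points of a metric space, form the three sums of distances corresponding to the three pairings. Call the difference between the two largest sums the \emph{defect}. Let $a=(9/8)^{1/4}n^{-1/4}$ be the edge length in $\frk Q^n$. The ball of radius $a/2$ around the root of $\frk Q^n$ is a star, so any four of its points have defect $0$.

The Brownian half-plane is a geodesic space which is not a tree, so it contains four points with positive defect. By scaling, there is $c\in(0,1)$, not depending on $n$, such that with probability at least $c$ the ball $B_{a/4}(\eta(0))$ contains four points with defect at least $ca$.

Suppose that this happens, and that $\dG(\frk B_r\frk Q^n,\frk B_r\frk H)<ca/8$ for some $r\ge1$. In a suitable embedding, the two roots are within distance $ca/8$, and each of the four points is within distance $ca/8$ of a point of $\frk Q^n$. These points of $\frk Q^n$ lie in the star and have positive defect, which is a contradiction. Hence in every coupling $\dG_\infty(\frk Q^n,\frk H)\ge ca/(8e)$ with probability at least $c$. \qed

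\end{document}
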